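# The optimal gradient bound for Δu + f(u) = 0 under a lower Ricci bound, for every Lipschitz f

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the best possible bound $|\nabla u|\le p(u)$ for positive Dirichlet solutions of $\Delta u+f(u)=0$ on manifolds with $\mathrm{Ric}\ge(n-1)k\,g$, in terms of the maximum of $u$ and its boundary gradient. No sign, monotonicity or admissibility condition is imposed on $f$. We also determine exactly which one-dimensional models can serve for comparison. This extends the main theorem of Espinar, González-Ibáñez and Marín. It also corrects that theorem, which fails as stated for supercritical powers.

## 1. Previous results

Let $\Omega$ be a bounded $C^2$ domain in an $n$-manifold with $\mathrm{Ric}\ge (n-1)k\,g$, and consider
$$\Delta u+f(u)=0,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad M=\max u. \tag{1}$$

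Gradient comparison with one-dimensional solutions goes back to Payne, Sperb and Modica. Kröger [K] and Bakry–Qian [BQ] developed it for eigenfunctions. Andrews–Xiong [AX] treated general equations using product and certain warped product models. Comparison with a radial model selected by the boundary gradient is due to Agostiniani–Borghini–Mazzieri [ABM] for the planar torsion problem. It was later extended to torsion in $\mathbb R^n$ and, by Espinar and Marín, to equations on $\mathbb S^2$; see the account in [EGM].

The strongest statement I know for (1) is the following. I know of no later improvement, although I could not search the literature.

> **Theorem A of [EGM].** Let $f\in C^1$ be $k$-admissible (in particular $f>0$ on $(0,M]$), with $f'\ge nk$. Let $D$ be a component of $\Omega\setminus\{u=M\}$. Take any monotone branch of a radial solution with maximum $M$ whose boundary slope is at least $\max_{\partial D\cap\partial\Omega}|\nabla u|$. Then $|\nabla u|$ is bounded in $D$ by the slope of that branch at the same level, and equality at one point is rigid.

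The authors note that their hypothesis excludes the torsion and Allen–Cahn equations on spheres. They leave open whether a model with exactly the same boundary slope always exists.

Theorem A is false in this generality (Theorem 4 below). In the last display of [EGM, Appendix B], the integral $\int_{\bar T}^a$ has the wrong sign. Our proofs use no result of [EGM], only standard ODE, elliptic and comparison theory.

## 2. New results

Fix $n\ge2$, $m=n-1$, $k\in\mathbb R$ and $M>0$. Let $f$ be Lipschitz on $[0,M]$, extended continuously by constants to $\mathbb R$.

**Pieces.** A *piece* is a pair $(D,u)$ with the following properties.

- $D$ is a connected, relatively compact open set in an $n$-manifold with $\mathrm{Ric}\ge mk\,g$. Its boundary is a disjoint union of nonempty compact sets $\Gamma_0$ and $\Gamma_M$, and $D$ is a $C^2$ domain near $\Gamma_0$.
- $u\in C^1(\overline D)$, $0<u<M$ in $D$, $u=0$ on $\Gamma_0$, $u=M$ on $\Gamma_M$, and $\alpha(D):=\max_{\Gamma_0}|\nabla u|>0$.
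- $u$ extends to a $C^2$ solution of $\Delta u+f(u)=0$, with $u\le M$, on a neighbourhood of $D\cup\Gamma_M$.

For a solution of (1), a component of $\Omega\setminus\{u=M\}$ is a piece whenever its closure contains a point of $\partial\Omega$ where $\nabla u\neq0$. If $f\ge0$, this holds for every component, by the minimum principle and Hopf's lemma.

If a piece exists, then $f(M)>0$. Otherwise $\Delta(M-u)\le C(M-u)$, and the strong maximum principle gives $u\equiv M$ near $\Gamma_M$. So we assume $f(M)>0$ without loss of generality.

**Models.** Let $\mathrm{sn}_k''+k\,\mathrm{sn}_k=0$, $\mathrm{sn}_k(0)=0$, $\mathrm{sn}_k'(0)=1$. Put
$$\rho_\theta=\mathrm{sn}_k'+\theta\,\mathrm{sn}_k\quad(\theta\in\mathbb R),\qquad \rho_\infty=\mathrm{sn}_k .$$
Let $T_\theta\in(0,\infty]$ be the first positive zero of $\rho_\theta$. The function $H_\theta=\rho_\theta'/\rho_\theta$ satisfies $H'=-(H^2+k)$. Let $U_\theta$ solve
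$$U''+mH_\theta U'+f(U)=0\ \text{ on }(0,T_\theta),\qquad U(0)=M,\quad U'(0)=0. \tag{2}$$

Call $\theta$ *regular* if there is $L_\theta\in(0,T_\theta)$ with $U_\theta(L_\theta)=0$ and $U_\theta'<0$ on $(0,L_\theta]$. Its profile and boundary slope are then
$$p_\theta=-U_\theta'\circ U_\theta^{-1}\ \text{ on }[0,M],\qquad \sigma(\theta)=p_\theta(0).$$
Put $\sigma(\theta)=0$ if $\theta$ is not regular. For $\alpha>0$ define
$$\theta_*(\alpha)=\inf\{\theta\in(-\infty,\infty]:\sigma(\theta)\le\alpha\},\qquad\inf\emptyset=\infty .$$

The outer and inner models of [EGM] with core radius $R$ are $\theta=\pm\cot_kR$, where $\cot_k=\mathrm{sn}_k'/\mathrm{sn}_k$. Their centered model is $\theta=\infty$, and their $\bar W$ is $p_\theta(u)^2$. For $k\le0$ our family also contains the models $|\theta|\le\sqrt{-k}$.

Every regular $\theta$ is realized by a *model piece*, on which $|\nabla u|\equiv p_\theta(u)$. For $\theta=\infty$, take a punctured ball in the space form $\mathbb M^n(k)$. For finite $\theta$, take $u=U_\theta(r)$ on $(0,L_\theta)\times\mathbb S^m$, inside a slightly longer cylinder with metric $dr^2+c^2\rho_\theta^2g_{\mathbb S^m}$, where $c>0$ and $c^2(\theta^2+k)\le1$. Since $\rho_\theta'^2+k\rho_\theta^2=\theta^2+k$, the sectional curvatures are at least $k$.

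**Theorem 1 (optimal bound for every f).** *Let $(D,u)$ be a piece, let $\alpha\ge\alpha(D)$, and put $\theta_*=\theta_*(\alpha)$. Then $\theta_*>-\infty$, $\theta_*$ is regular, $\sigma(\theta_*)=\alpha$, and*
$$|\nabla u|\le p_{\theta_*}(u)\quad\text{in }D .$$
*If equality holds at one point, then $D=(0,L_{\theta_*})\times\Sigma$ with $g=dr^2+\rho_{\theta_*}^2g_\Sigma$ and $u=U_{\theta_*}(r)$. If $\theta_*=\infty$, then equality holds, $\Gamma_M$ is a point, and $D\cup\Gamma_M$ is isometric to a ball in $\mathbb M^n(k)$.*

The model piece of $\theta_*$ has the same data $(n,k,f,M,\alpha)$, so the bound cannot be improved at any level. Taking $\alpha=\alpha(D)$ shows that our family always contains a model with exactly the same boundary slope.

Call a regular $\theta$ a *barrier* if every piece with $\alpha(D)\le\sigma(\theta)$ satisfies $|\nabla u|\le p_\theta(u)$. Equality is rigid for every barrier, by Lemma 7.

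**Theorem 2 (exact criterion).** *A regular $\theta$ is a barrier if and only if $\sigma(\theta')>\sigma(\theta)$ for all $\theta'<\theta$. If this condition fails and $f>0$ on $(0,M]$, then the comparison already fails for a radial solution of (1) on an annulus in $\mathbb M^n(k)$.*

Thus Theorem 2 covers every nonlinearity and model for which the assertion of Theorem A is true.

**Theorem 3 (explicit conditions).** *Let $f>0$ on $(0,M]$. A regular $\theta$ is a barrier in each of the following cases:*

- *(a) $\theta\le\sqrt{\max(-k,0)}$;*
- *(b) $f(s)/s$ is nonincreasing on $(0,M]$;*
- *(c) $f\in C^2((0,M])$ and $(n+2)ff''\le(f'-nk)\big(4f'+n(n-2)k\big)$.*

For $k\le0$, case (a) covers all inner models of [EGM]. Case (b) covers torsion, Allen–Cahn and every positive concave $f$, for all $n$ and $k$. For $k=0$, case (c) says that $f^{(n-2)/(n+2)}$ is concave, or that $\log f$ is concave if $n=2$.

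**Theorem 4 (the Sobolev exponent is the threshold).** *Let $k=0$, $n\ge3$ and $f(s)=(1+s)^q$ with $q\ge0$. All regular models are barriers for all $M$ if and only if $q\le\frac{n+2}{n-2}$. For every larger $q$, Theorem A fails on an annulus in $\mathbb R^n$.*

**Corollary 5.** *In Theorem 1, every curve in $\overline D$ from $\Gamma_M$ to $\Gamma_0$ has length at least $L_{\theta_*}$. If $f\ge0$ and $\theta_*<\infty$, then*
$$\mathrm{vol}(D)\ge\mathcal H^{n-1}(\Gamma_M)\int_0^{L_{\theta_*}}\rho_{\theta_*}^m\,dr .$$

The last inequality is that of [EGM, Theorem B] for the model $\theta_*$. It needs neither $f'\ge nk$, nor higher smoothness of $f$, nor any regularity of $\Gamma_M$.

The proof of Theorem 1 is a sweeping argument in the spirit of Serrin. As in [K, BQ], we perturb the model so that its slope does not vanish at the top level. Sweeping needs no sign on the zeroth-order coefficient in the maximum principle, and this is why no structural condition on $f$ appears.

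## 3. Three lemmas

For finite $\theta$, we also consider (2) with $U'(0)=-\varepsilon\le0$. We call this the model $(\varepsilon,\theta)$, and define regularity, $L$ and $p$ as before. Dropping subscripts,
$$-U'(r)=\varepsilon\rho(r)^{-m}+\int_0^r\Big(\frac{\rho(t)}{\rho(r)}\Big)^mf(U(t))\,dt. \tag{3}$$

Since $f$ is bounded and Lipschitz, Picard iteration gives a unique solution on $[0,T_\theta)$. By Gronwall's inequality it depends continuously on the parameters, in $C^1$ on compact subintervals. This includes the limit $\theta\to\infty$ with $\varepsilon=0$, because the kernels in (3) stay locally bounded and converge. We approach $\theta=\infty$ only with $\varepsilon=0$.

For $\varepsilon=0$, (3) gives $-U'\sim f(M)r$ as $r\to0$ if $\theta<\infty$, and $-U'\sim f(M)r/n$ if $\theta=\infty$. Hence
$$\lim_{s\to M}\frac{p_\theta(s)^2}{M-s}=\begin{cases}2f(M),&\theta<\infty,\\ 2f(M)/n,&\theta=\infty.\end{cases} \tag{4}$$

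**Lemma 6.**

1. *Regularity is an open condition, and $p\in C^0[0,M]$ depends continuously on regular parameters.*
2. *If $-U'\ge c>0$ on some interval $[r_0,T)$, then $U\to-\infty$ as $r\to T$.*
3. *For each $\alpha>0$ there is $\theta_0$ such that every model with $\theta\le\theta_0$ and $\varepsilon\ge0$ is regular, with $p\ge\varepsilon$ and $p(0)>\alpha$.*
4. *If $f>0$ on $(0,M]$ and $T_\theta<\infty$, then $\theta$ is regular.*

*Proof.* (1) Since $f(M)>0$, (3) gives $U'<0$ on an interval $(0,r_0]$ that is locally uniform in the parameters. The inequality $U'<0$ on $[r_0,L+\delta]$ and the simple zero of $U$ persist under $C^1$ perturbation. The inverse functions converge uniformly, and hence so do the profiles.

(2) This is clear if $T=\infty$. Otherwise $\rho$ has a simple zero at $T$. The function $J=-\rho^mU'$ satisfies $J'=\rho^mf(U)$, so it has a limit $J(T)\ge0$. If $J(T)=0$, then $J=O((T-r)^{m+1})$ and $U'\to0$, contrary to the assumption. So $-U'\ge c'(T-r)^{-m}$ near $T$, which is not integrable.

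(3) Choose $\delta\in(0,M)$ with $f>0$ on $[M-\delta,M]$. Choose $\theta_0<0$ with
$$\theta_0^2+k>0,\qquad m|\theta_0|\delta>\alpha,\qquad m^2\theta_0^2\delta>\sup|f|.$$
For $\theta\le\theta_0$ we have $H\le\theta_0$. So $v=-U'$ satisfies $v'\ge f(U)+m|\theta_0|v$ wherever $v\ge0$.

While $U\ge M-\delta$, it follows that $v'>0$ and, by integration, $v\ge m|\theta_0|(M-U)$. If $U$ reaches $M-\delta$, then $v\ge m|\theta_0|\delta$ there, and $v'>0$ whenever $v\ge m|\theta_0|\delta$. Thus $v$ is strictly increasing on $[0,T)$. By (2), $U$ reaches $0$, and the stated bounds follow.

(4) The function $J$ increases while $U>0$, and $\rho$ is bounded on $[0,T]$. If $U$ stayed positive, (2) would give a contradiction. Up to and including the first zero of $U$, we have $J>0$ for $r>0$. ∎

For a regular model, put $h=H\circ U^{-1}$. On $(0,M)$,
$$pp'=mhp-f,\qquad ph'=h^2+k,\qquad (hp)'=nh^2+k-hf/p. \tag{5}$$

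**Lemma 7 (touching).** *Let $(D,u)$ be a piece and $p$ the profile of any regular model. Suppose $|\nabla u|\le p(u)$ in $D$, with equality at one point. Then equality holds throughout $D$, and $D=(0,L)\times\Sigma$ with $g=dr^2+\rho^2g_\Sigma$ and $u=U(r)$.*

*Proof.* Let $P=\frac12(|\nabla u|^2-p(u)^2)\le0$, and evaluate $f,h,p$ at $u$. By (5),
$$\nabla P=\nabla^2u(\nabla u)-(\Delta u)\nabla u-mhp\,\nabla u .$$
Bochner's formula in the form
$$\operatorname{div}\big(\nabla^2u(\nabla u)-(\Delta u)\nabla u\big)=|\nabla^2u|^2-(\Delta u)^2+\mathrm{Ric}(\nabla u,\nabla u)$$
holds in distributions for $C^2$ functions, by approximation. Therefore
$$\Delta P=|\nabla^2u|^2-f^2+\mathrm{Ric}(\nabla u,\nabla u)-m\big(nh^2+k-hf/p\big)|\nabla u|^2+mhpf .$$
By Schauder theory $u\in C^{2,\gamma}_{\rm loc}$. So the right side is locally Hölder, and $P\in C^2(D)$.

Near a zero of $P$ we have $\nabla u\ne0$. With $\nu=\nabla u/|\nabla u|$ and $u_{\nu\nu}=\nabla^2u(\nu,\nu)$,
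$$u_{\nu\nu}=mhp-f+O(|\nabla P|),\qquad |\nabla u|^2=p^2+2P,\qquad |\nabla^2u|^2\ge u_{\nu\nu}^2+\frac{(f+u_{\nu\nu})^2}{m}.$$
Up to an error $O(|P|+|\nabla P|)$, $\Delta P$ is therefore at least
$$(mhp-f)^2+mh^2p^2-f^2+mkp^2-m\big(nh^2+k-hf/p\big)p^2+mhpf=0 .$$
Thus $\Delta P+C|\nabla P|-CP\ge0$ locally. By the strong maximum principle, $\{P=0\}$ is open. Since $D$ is connected, $P\equiv0$.

Now $\Psi=U^{-1}(u)$ satisfies $|\nabla\Psi|=1$ and $\Delta\Psi=mH(\Psi)$, so it is smooth. Bochner's formula gives
$$0=\big(|\nabla^2\Psi|^2-mH^2\big)+\big(\mathrm{Ric}(\nabla\Psi,\nabla\Psi)-mk\big).$$
Both brackets are nonnegative, the first by Cauchy–Schwarz on $(\nabla\Psi)^\perp$. Hence $\nabla^2\Psi=H(\Psi)(g-d\Psi^2)$. The map $\Psi:D\to(0,L)$ is proper, so its gradient flow gives the stated splitting. ∎

**Lemma 8.** *Let $(D,u)$ be a piece and $s_1<M$. There is $c>0$ such that every level $s\in[0,s_1]$ contains a point of $\overline D$ with $|\nabla u|\ge c$.*

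*Proof.* It suffices to find one noncritical point on each level $s\in[0,M)$. Nearby levels then pass close to that point, and compactness gives a uniform $c$. For $s=0$, use $\alpha(D)>0$.

For $0<s<M$, put $v=u-s$ if $f(s)\ge0$, and $v=s-u$ otherwise. On $G=D\cap\{v>0\}$ we have $\Delta v\le Cv$. The set $G$ is a nonempty proper open subset of the connected set $D$, so some small ball in $G$ touches $\partial G\cap D$. Hopf's lemma gives $\nabla u\ne0$ at the touching point. ∎

## 4. Proof of Theorem 1

By Lemma 6(3), $\theta_*>-\infty$.

**Step 1: the estimate holds for every $\theta_1<\theta_*$.** Choose $\theta_0<\theta_1$ as in Lemma 6(3). The models $(0,\theta)$ with $\theta\in[\theta_0,\theta_1]$ are regular and have $p(0)>\alpha$. By Lemma 6(1) and compactness, the same holds for the models $(\varepsilon,\theta)$, for all sufficiently small $\varepsilon>0$.

Fix such an $\varepsilon$ and a number $K>\max(\varepsilon,\max_{\overline D}|\nabla u|)$. Consider the polygonal path of models
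$$(K,\theta_0)\longrightarrow(\varepsilon,\theta_0)\longrightarrow(\varepsilon,\theta_1).$$
Every model on the path is regular, with $p(0)>\alpha$ and $p(M)\ge\varepsilon$. Since $\nabla u=0$ on $\Gamma_M$, each satisfies
$$|\nabla u|<p(u)\quad\text{on }\partial D. \tag{6}$$

Consider the set of points of the path at which $|\nabla u|<p(u)$ on all of $\overline D$. It contains the starting point, where $p\ge K$. It is open, by compactness of $\overline D$. It is also closed. Indeed, at a limit point we have $|\nabla u|\le p(u)$, and equality at a point of $D$ would spread to $\overline D$ by Lemma 7, contradicting (6).

So the inequality holds at $(\varepsilon,\theta_1)$. Letting $\varepsilon\to0$ gives $|\nabla u|\le p_{\theta_1}(u)$ on $\overline D$.

**Step 2: $\theta_*$ is regular.** Take $\theta_j\uparrow\theta_*$ with $\theta_j<\theta_*$, and write $U_j$, $U_*$ for the solutions. Since $T_\theta$ is nondecreasing in $\theta$, we may assume $L_{\theta_j}\to L\le T_{\theta_*}$. We have $L>0$, because $U_j\to U_*$ near $0$.

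Fix $r_0\in(0,L)$. The function $U_*$ is nonincreasing on $[0,L)$ and strictly decreasing near $0$, so $U_*(r_0)<M$. Step 1 and Lemma 8 give $c>0$ with $-U_j'\ge c$ on $[r_0,L_{\theta_j}]$ for all large $j$. Hence
$$-U_*'\ge c\quad\text{and}\quad U_*\ge0\qquad\text{on }[r_0,L).$$
Lemma 6(2) excludes $L=T_{\theta_*}$. Thus $U_*(L)=0$ and, since $r_0$ was arbitrary, $U_*'<0$ on $(0,L]$. So $\theta_*$ is regular.

Lemma 6(1) now gives $|\nabla u|\le p_{\theta_*}(u)$ and $\sigma(\theta_*)\ge\alpha$. If $\theta_*<\infty$, it lies in the closure of $\{\sigma\le\alpha\}$, so $\sigma(\theta_*)=\alpha$. The equality statement is Lemma 7.

**Step 3: local structure at $\Gamma_M$.** Let $o\in\Gamma_M$. The Hessian of $u$ at $o$ is nonpositive with trace $-f(M)$. Let $-\Lambda$ be its least eigenvalue, so $\Lambda\ge f(M)/n$. Take normal coordinates at $o$ in which $\partial_1$ is a corresponding eigenvector.

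In a small box around $o$, the set $\{\partial_1u=0\}$ is a $C^1$ graph over $\{x_1=0\}$, tangent to it at $o$. It contains every point of $\Gamma_M$ in the box. Each side of the graph is connected and misses $\partial D$. Since $o\in\partial D$, at least one side lies in $D$.

**Step 4: the case $\theta_*=\infty$.** Approach $o$ along the $x_1$-axis on that side. Then $|\nabla u|^2/(M-u)\to2\Lambda$. The estimate and (4) give $\Lambda\le f(M)/n$, so all the eigenvalues equal $-f(M)/n$. Hence $o$ is an isolated maximum, and a small punctured ball $B\setminus\{o\}$ lies in $D$.

Let $d=\mathrm{dist}(o,\cdot)$ and $v=U_\infty(d)$. Since $|\nabla U_\infty^{-1}(u)|\le1$, we have $u\ge v$ in $B$, with equality at $o$. Laplacian comparison and $U_\infty'\le0$ give $\Delta v+f(v)\ge0$ away from $o$. This also holds weakly in $B$, because $v\in C^1$. Thus $\Delta(u-v)\le C(u-v)$, and the strong maximum principle gives $u=v$ in $B$.

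So equality holds in the gradient estimate near $o$, and hence throughout $D$ by Lemma 7. In particular $\sigma(\infty)=\alpha(D)\le\alpha$, and so $\sigma(\infty)=\alpha$.

In the splitting, $\Sigma$ is connected and $r=d$ near $o$. The small level sets of $r$ are therefore the geodesic spheres about $o$, and $\Gamma_M=\{o\}$. Smoothness of $dr^2+\mathrm{sn}_k^2\,g_\Sigma$ at $o$ forces $\Sigma$ to be the unit round sphere. ∎

## 5. Proofs of Theorems 2 and 3

### The criterion in Theorem 2

The condition says that $\theta=\theta_*(\sigma(\theta))$, so it is sufficient by Theorem 1.

Suppose it fails. Apply Theorem 1 to the model piece of $\theta$, with $\alpha=\sigma(\theta)$. This gives a regular $\theta_1$ with
$$\theta_1<\theta,\qquad\sigma(\theta_1)=\sigma(\theta),\qquad p_\theta\le p_{\theta_1}. \tag{7}$$
By (5), a profile determines $h$, and hence the parameter $\lim_{s\to M}h(s)$. So $p_{\theta_1}>p_\theta$ somewhere. The model piece of $\theta_1$ then shows that $\theta$ is not a barrier.

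### Proof of Theorem 3

By (7), it suffices to prove $\sigma(\theta_1)>\sigma(\theta_2)$ for regular $\theta_1<\theta_2$, where in case (a) $\theta_2$ obeys the stated bound. By Lemma 6(1), the case $\theta_2=\infty$ follows from the finite case. So let $\theta_2<\infty$.

Regard all functions as functions of $t=M-s$, and let a dot denote $d/dt$. Primes on $f$ still mean $d/ds$. By (5),
$$\dot p_i=f/p_i-mh_i,\qquad\dot h_i=-(h_i^2+k)/p_i,$$
with $p_i=0$ and $h_i=\theta_i$ at $t=0$. The difference $w=p_1-p_2$ solves $\dot w=-\frac f{p_1p_2}w+m(h_2-h_1)$. Since $f\ge0$ and $w(0)=0$,
$$w(t)=m\int_0^t\exp\Big(-\int_\tau^t\frac f{p_1p_2}\Big)(h_2-h_1)(\tau)\,d\tau. \tag{8}$$

**Cases (a) and (b).** By (8), it suffices to show $h_1<h_2$ on $[0,M)$. Suppose instead that they first agree at $t_0\in(0,M)$, with common value $h_0$. Then (8) gives
$$p_1(t_0)>p_2(t_0). \tag{9}$$
At $t_0$ we have $0\ge\dot h_2-\dot h_1=-(h_0^2+k)(1/p_2-1/p_1)$, so $h_0^2+k\ge0$. If $h_0^2+k=0$, both $H_i$ would equal the constant $h_0$, contradicting $\theta_1<\theta_2$. Hence $H_i^2+k>0$ throughout. The $H_i$ are therefore strictly decreasing, and by ODE uniqueness $H_1(r)=H_2(r+R)$ for some $R>0$.

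In case (a), the inequality $\theta_2^2+k>0$ forces $\theta_2\le0$. So $h_1<h_2\le0$ on $[0,t_0)$. Direct differentiation gives
$$\frac d{dt}\big[p_i^2(h_i^2+k)^{-m}\big]=2f\,(h_i^2+k)^{-m}.$$
Integrating over $[0,t_0]$ yields $p_1(t_0)<p_2(t_0)$, contradicting (9).

In case (b), put $Y_1(r)=U_1(r-R)$, $Y_2=U_2$ and $b=U_2^{-1}(M-t_0)$. Both functions solve the same equation on $[R,b]$, and they agree at $b$. The inequality $h_1<h_2$ means that $Y_1>Y_2$ on $[R,b)$. The Wronskian $\omega=\rho_2^m(Y_1'Y_2-Y_2'Y_1)$ satisfies $\omega(R)>0$ and
$$\omega'=\rho_2^m\,Y_1Y_2\Big(\frac{f(Y_2)}{Y_2}-\frac{f(Y_1)}{Y_1}\Big)\ge0 .$$
So $\omega(b)=\rho_2(b)^m(M-t_0)\big(p_2(t_0)-p_1(t_0)\big)>0$, contradicting (9). A related monotonicity statement appears in [EGM], under further hypotheses.

**Case (c).** We use the quantities $\lambda$ and $\mu$ of [EGM, Appendix B]. For either model, set
$$\phi=p^2,\qquad\lambda=\frac{f-nhp}{p^2},\qquad\mu=f'-nk+\frac{n+2}n\lambda f .$$
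From (5) we get $\frac{d}{dt}(\lambda\phi)=-(f'-nk)-\lambda(f-\lambda\phi)$, and then
$$\dot\phi=\frac2nf+\frac{2m}n\lambda\phi,\qquad\dot\lambda=-\frac\mu\phi-\frac{n-2}n\lambda^2. \tag{10}$$

Let $\ell=-\frac n{n+2}\frac{f'-nk}f$, so that $\mu=\frac{n+2}nf\,(\lambda-\ell)$. Hypothesis (c) gives
$$\dot\ell+\frac{n-2}n\ell^2=\frac{n\big[(n+2)ff''-(f'-nk)(4f'+n(n-2)k)\big]}{(n+2)^2f^2}\le0 .$$
Consequently
$$\frac d{dt}(\lambda-\ell)\ge-\Big[\frac{n+2}n\frac f\phi+\frac{n-2}n(\lambda+\ell)\Big](\lambda-\ell).$$
Since $\lambda\to+\infty$ as $t\to0$, we obtain $\lambda>\ell$. Thus $\mu>0$ on $(0,M)$.

By (10), the differences $\xi=\phi_1-\phi_2$ and $\eta=\lambda_1-\lambda_2$ satisfy
$$\dot\xi=\frac{2m}n(\lambda_1\xi+\phi_2\eta),\qquad
\dot\eta=\frac{\mu_2}{\phi_1\phi_2}\,\xi-\Big[\frac{n+2}n\frac f{\phi_1}+\frac{n-2}n(\lambda_1+\lambda_2)\Big]\eta. \tag{11}$$

By (4), $f/(p_1p_2)\sim1/(2t)$ as $t\to0$. So (8) gives $w\sim\frac{2m}3(\theta_2-\theta_1)t$, and
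$$p_1\eta=-\frac{f\,(p_1+p_2)\,w}{p_1p_2^2}+n(h_2-h_1)+\frac{nh_2w}{p_2}\longrightarrow\Big(n-\frac{2m}3\Big)(\theta_2-\theta_1)>0 .$$
Hence $\xi,\eta>0$ for small $t$. The off-diagonal coefficients in (11) are positive, so both stay positive on $(0,M)$.

Finally, $\dot\xi\ge\frac{2m}n\lambda_1\xi$, and $\lambda_1$ is bounded near $t=M$. So $\xi(M)>0$, which means $\sigma(\theta_1)>\sigma(\theta_2)$. ∎

### The last assertion of Theorem 2

Let $f>0$ on $(0,M]$, and take $\theta_1$ as in (7). If $k\le0$, we claim that $\theta_1>\sqrt{-k}$. By Theorem 3(a), $\theta>\sqrt{-k}$. If $\theta_1\le\sqrt{-k}$, then with $\theta_2=\theta$ we have $h_1\le\sqrt{-k}<h_2$ throughout. Formula (8), which also holds for $\theta_2=\infty$, then contradicts (7).

So for any $k$ we can write $\theta_1=\cot_kR$ with $R=T_{-\theta_1}<\infty$. By Lemma 6(4), $-\theta_1$ is regular. The models $\pm\theta_1$ join along the sphere of radius $R$ in $\mathbb M^n(k)$ to form a solution of (1) on an annulus. Its outer piece violates the comparison with $\theta$. ∎

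## 6. Proof of Theorem 4

For $0\le q\le\frac{n+2}{n-2}$, Theorem 3(c) applies. Now let $q>\frac{n+2}{n-2}$. For $R\ge0$, let $Y_R$ solve
$$Y''+\frac mrY'+|Y|^{q-1}Y=0\quad(r>R),\qquad Y(R)=1,\quad Y'(R)=0 .$$
We have $Y_R'<0$ for $r>R$ as long as $Y_R$ stays positive. Let $P_R(s)$ be the value of $|Y_R'|$ when $Y_R$ first reaches $s$.

**Claim.** *There are $R>0$ and $s\in(0,1)$ with $P_R(s)<P_0(s)$.*

Use the classical Emden–Fowler variables $\tau=\log r$ and $V=r^aY$, where $a=2/(q-1)$. Dots now denote $d/d\tau$. Then
$$\ddot V+b\dot V-cV+|V|^{q-1}V=0,\qquad b=n-2-2a>0,\quad c=a^2+ab .$$
The energy $E=\frac12\dot V^2-\frac c2V^2+\frac{|V|^{q+1}}{q+1}$ is proper and satisfies $\dot E=-b\dot V^2$. By LaSalle's principle, $\dot V\to0$ and $V$ tends to $0$ or $\pm V_\infty$, where $V_\infty=c^{1/(q-1)}$. Once $E<0$, $V$ can neither vanish nor tend to $0$.

Let $S$ be the set of $R>0$ for which $V$ stays positive and tends to $V_\infty$. Equivalently, $E$ becomes negative before $V$ vanishes, so $S$ is open. It contains all small $R$, because the initial energy is $R^{2a}\big(-\frac{ab}2+\frac{R^2}{q+1}\big)$. It contains no large $R$, because $Y_R(R+\cdot)$ converges as $R\to\infty$ to a sign-changing solution of $Y''+|Y|^{q-1}Y=0$.

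Let $R_*$ be the least positive number outside $S$. The corresponding $V$ is nonnegative by continuity, and positive by ODE uniqueness. Hence it tends to $0$.

For $R=0$, we have $E\to0$ as $\tau\to-\infty$. So $E<0$, $V>0$ and $V\to V_\infty$.

While $Y>0$, put $x=V^{q-1}$ and $y=-rY'/Y=a-\dot V/V$. Then
$$\dot x=(q-1)x(a-y),\qquad\dot y=x-(n-2)y+y^2,\qquad\frac{y^2}x=\frac{Y'^2}{Y^{q+1}}. \tag{12}$$
For $R\in S\cup\{0\}$ we have $Y_R\to0$ and $(x,y)\to(c,a)$. In particular, there is $\kappa>0$ with $P_0(s)^2\ge\kappa s^{q+1}$ for $0<s\le\frac12$.

Suppose the Claim is false. For $R\in S$ we then have $x\le y^2/\kappa$ once $Y_R\le\frac12$, and therefore
$$\dot y\le-(1+1/\kappa)\,y\,(y_0-y),\qquad y_0=\frac{n-2}{1+1/\kappa}.$$
If $y<y_0$ at such a time, then $y\to0$, contradicting $y\to a$. Thus
$$y\ge y_0\quad\text{whenever }R\in S\text{ and }Y_R\le\tfrac12. \tag{13}$$

Let $0<\delta<V_\infty$. For $R=R_*$ there is a time at which $V<\delta$, $\dot V<0$ and $Y<\frac12$. The same holds for $R\in S$ close to $R_*$. For such $R$ we have $V\to V_\infty$, so there is a first later time at which $\dot V=0$. At that time $y=a$ and $x<\delta^{q-1}$.

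The orbit of (12) starting at $(0,a)$ has $x\equiv0$ and $y\to0$, because $a<n-2$. For small $\delta$, continuous dependence therefore makes our orbit reach $y<y_0$. This contradicts (13) and proves the Claim.

**The counterexample.** Take $R$ and $s$ from the Claim, and put $M=1/s-1$. The rescaling
$$Y\longmapsto s^{-1}Y\big(s^{-(q-1)/2}r\big)-1$$
turns $Y_R$ and $Y_0$ into regular models $\theta\in(0,\infty)$ and $\infty$ for $f(u)=(1+u)^q$, with $\sigma(\theta)<\sigma(\infty)$.

By Lemma 6(4), $-\theta$ is also regular. So we obtain a radial solution of (1) on a Euclidean annulus, whose outer piece has smaller boundary slope than the centered model. But by (4),
$$\frac{|\nabla u|^2}{p_\infty(u)^2}\longrightarrow n>1$$
at the maximum sphere. Thus $\infty$ is not a barrier.

On $[0,\infty)$ we have $f\ge f(0)>0$, which is the "Standard Condition" for admissibility in [EGM], and $f'\ge0=nk$. So Theorem A fails for this solution. ∎

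## 7. Proof of Corollary 5

Drop the subscript $\theta_*$, and let $\Psi=U^{-1}(u)$ be the pseudo-radial function, as in [ABM]. It equals $0$ on $\Gamma_M$ and $L$ on $\Gamma_0$, and $|\nabla\Psi|\le1$ in $D$. Any curve in $\overline D$ joining the two sets has a subarc joining them through $D$. This proves the length bound.

Now let $f\ge0$ and $\theta_*<\infty$. By (2),
$$\operatorname{div}\big(\rho(\Psi)^{-m}\nabla\Psi\big)=\rho(\Psi)^{-m}\frac{f(u)}{p(u)}\big(1-|\nabla\Psi|^2\big)\ge0 .$$
Test against nonnegative compactly supported functions of $\Psi$ and use the coarea formula. This shows that
$$A(r)=\rho(r)^{-m}\int_{\{\Psi=r\}}|\nabla\Psi|\,d\mathcal H^{n-1}$$
agrees almost everywhere with a nondecreasing function. Moreover,
$$\mathrm{vol}(D)\ge\int_D|\nabla\Psi|^2=\int_0^L\rho^mA\,dr.$$
It remains to prove $\liminf_{r\to0}A(r)\ge\mathcal H^{n-1}(\Gamma_M)$.

By Step 3 of Section 4, $\mathcal H^{n-1}(\Gamma_M)$ is finite. The points of $\Gamma_M$ where $\nabla^2u$ has rank at least two lie locally in $C^1$ submanifolds of codimension two, so they form a null set. At any other point, $\nabla^2u=-f(M)\,dx_1^2$ in the coordinates of Step 3.

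Given $\delta>0$, shrink the box around such a point so that, up to errors $\delta$, the metric is Euclidean, the graph has zero slope, and $\partial_1^2u=-f(M)$. Let $K\subset\Gamma_M$ be a compact subset of this box. For small $r$, each $x_1$-segment from $K$ into the side contained in $D$ meets $\{\Psi=r\}$ within distance $O(r)$. At the meeting point,
$$|\nabla u|^2\ge(1-O(\delta))\,2f(M)(M-u),$$
so $|\nabla\Psi|\ge1-O(\delta)$ by (4). Projecting along $x_1$ shows that these points contribute at least $(1-O(\delta))\mathcal H^{n-1}(K)$ to $A(r)$.

Finitely many disjoint such sets $K$ exhaust $\Gamma_M$ up to measure $\delta$, and for small $r$ their contributions come from disjoint sets. Summing and letting $\delta\to0$ completes the proof. ∎
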